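\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\cf}{\mathbf{c}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title[Semigroups of representations and sharp cancellation bounds]
{Weight polytopes, semigroups of representations and sharp cancellation bounds}
\author{Claude}
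\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh and Khovanskii showed that two representations of a complex connected reductive group have the same irreducible constituents, after tensoring with a suitable third one, exactly when their weight polytopes agree. We prove this for every linear algebraic group over an algebraically closed field, and we find how large the third representation has to be. If the rank is $n$ and the common polytope is $\Delta$, it can be taken with polytope $n\Delta$ in characteristic $0$ and $\frac{n(n+3)}{2}\Delta$ in characteristic $p$. Both factors are optimal for every $n$ and $p$. In characteristic $0$ we compute the exact exponent for each connected reductive group and each symmetric space. We also give a version with multiplicities, which answers a question of Fritz on compact Lie groups.
\end{abstract}

\maketitle

\section{Introduction}
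In a commutative semigroup $S$ an equality $ac=bc$ need not force $a=b$. When it holds for some $c$, the elements $a$ and $b$ are called {\it analogous}, and we call $c$ a {\it catalyst} for them. Identifying analogous elements gives the largest quotient of $S$ with cancellation, its {\it Grothendieck semigroup} $\Gr(S)$.

Kaveh and Khovanskii \cite{KK} consider the representations of a complex connected reductive group under tensor product, two representations being identified when they have the same irreducible constituents. Their main theorem says that the Grothendieck semigroup consists of the integral polytopes invariant under the Weyl group. In this paper we remove the hypotheses on the group and on the characteristic, and we determine the size of the catalysts. We treat three examples, of which the first is the principal one.\\

\noindent{\bf Example 1:} Let $G$ be a linear algebraic group, not necessarily connected or reductive, over an algebraically closed field of characteristic $p\geq 0$. Let $n$ be its rank and $W$ its Weyl group. Two representations are {\it spectrally equivalent}, written $\pi_1\approx\pi_2$, if they have the same set of composition factors. For a $W$-invariant integral polytope $Q$, let $\sigma_Q$ be the direct sum of all simple modules whose weights lie in $Q$. The main result (Theorem \ref{th-main}) states that a representation $\pi$ with weight polytope $\Delta$ satisfies
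\begin{equation}\label{eq-main}
\pi\otimes\sigma_{k\Delta}\approx\sigma_{(k+1)\Delta}
\end{equation}
for all $k\geq n$ if $p=0$, and for all $k\geq n(n+3)/2$ if $p>0$. Hence the Grothendieck semigroup is again the semigroup of $W$-invariant integral polytopes.

Both bounds are attained by $\SL_{n+1}$, and for this group no other choice of catalyst does better (Proposition \ref{prop-lower}). So the optimal bound is linear in the rank in characteristic $0$, and quadratic in every positive characteristic. For connected reductive $G$ and $p=0$ we find the exact threshold in (\ref{eq-main}). It is $n$ if all simple factors are of type $A$ and there are at most $1+\dim Z(G)$ of them, and it is $n-1$ otherwise (Theorem \ref{th-exact}).\\

\noindent{\bf Example 2:} One can keep the multiplicities and ask when $\pi_1\otimes\sigma$ is contained in $\pi_2\otimes\sigma$ for some $\sigma\neq0$. Theorem \ref{th-mult} gives a necessary and sufficient condition in terms of characters. Fritz \cite{Fritz} proved a sufficient condition for $\SU(n)$ and asked for its extension to all compact Lie groups. This extension is Corollary \ref{cor-Fritz}.\\

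\noindent{\bf Example 3:} Let $X=G/H$ be a complex symmetric space of rank $r$. The finite dimensional invariant subspaces of $\CC[X]$ form a semigroup under multiplication, and when $X$ is a group this is the semigroup of \cite{KK}. Theorem \ref{th-sym} gives its Grothendieck semigroup and the analogue of (\ref{eq-main}). The exact threshold is $r$ or $r-1$, whatever the dimension of $X$.\\

The argument of \cite{KK} combines an identity for sums of finite sets \cite{Kh} with the PRV conjecture, proved by Kumar and Mathieu \cite{Kumar, Mathieu}. In effect it gives (\ref{eq-main}) for $k\geq n$ when $G$ is complex, connected and reductive. In characteristic $p$ the PRV statement fails for simple modules: for $\SL_2$ the product $V_p\otimes V_1$ is simple. We use instead one extreme component, which in characteristic $0$ is the original one of \cite{PRV}. It survives in characteristic $p$ under a dominance condition, and this leads to a covering problem inside the Weyl chamber (Section \ref{sec-chamber}). Without the dominance condition, the covering problem concerns Schneider's measure of non-convexity \cite{Schneider}. Its link with the asymmetry of a polytope, which we use in Section \ref{sec-polytopes}, is taken from \cite{AFS}.

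Example 2 is a short deduction from a theorem of Handelman on Laurent polynomials \cite{Handelman}. He also studied positivity for characters of compact connected groups (see \cite{Handelman, Handelman2}). As for Example 3, horospherical spaces were treated in \cite{KK2}. Multiplication of complete linear systems on smooth symmetric varieties was studied by Chiriv\`i and Maffei \cite{CM} and by Ruzzi \cite{Ruzzi}, who reduced its surjectivity to the toric case. Here one factor is an arbitrary invariant subspace, for instance an irreducible one. The full decomposition of products in $\CC[X]$ is an open problem (see \cite{BG}). The part of it that we need comes from a recurrence of Vretare \cite{Vretare1, Vretare2}.

\section{Polytopes invariant under a Weyl group}\label{sec-polytopes}
Let $W$ be a Weyl group acting on the Euclidean space $\RR^n$, $n\geq1$, and preserving a lattice $\Lambda$ on which the scalar product is rational. Nonzero fixed vectors are allowed. Fix a closed Weyl chamber $C$ and call its points {\it dominant}. Let $\PP_W$ be the set of $W$-invariant convex polytopes with vertices in $\Lambda$. Under Minkowski addition it is a semigroup with cancellation.

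We use two classical facts. The first is immediate from Carath\'eodory's theorem, and the second is due to Minkowski and Radon (see \cite{SchneiderBook}).

\begin{Prop}\label{prop-classical}
Let $\Delta$ be a convex polytope of dimension at most $d$ with centroid $z$.
1) If $k\geq d$ and $x\in(k+1)\Delta$, then $x-v\in k\Delta$ for some vertex $v$.
2) $(d+1)z-y\in d\Delta$ for every $y\in\Delta$.
\end{Prop}

\begin{Lem}\label{lem-dominant}
Let $Q$ be convex and $W$-invariant, and let $\lambda,\mu\in C$. If $\lambda-v\in Q$ for some $v\in W\mu$, then $\lambda-\mu\in Q$.
\end{Lem}
\begin{proof}
If $v\neq\mu$, choose a simple root $\alpha$ with $\langle v,\alpha^\vee\rangle=-m<0$. The point $x=\lambda-v$ has $\langle x,\alpha^\vee\rangle\geq m$. So $\lambda-s_\alpha v=x-m\alpha$ lies on the segment $[x,s_\alpha x]\subset Q$. Finitely many such steps lead from $v$ to $\mu$.
\end{proof}

\begin{Def}
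Put $\kappa(W)=n$ if all irreducible factors of $W$ are of type $A$ and their number is at most $1+\dim(\RR^n)^W$. Otherwise put $\kappa(W)=n-1$; in this case $n\geq2$.
\end{Def}

\begin{Lem}\label{lem-asym}
Suppose $\kappa(W)=n-1$. Then every $\Delta\in\PP_W$ contains a point $z$ such that $nz-y\in(n-1)\Delta$ for all $y\in\Delta$.
\end{Lem}
\begin{proof}
By Proposition \ref{prop-classical}(2) we may assume $\dim\Delta=n$. If $W$ has a factor not of type $A$, let $W'$ be a parabolic subgroup of type $B_2$, $G_2$ or $D_4$. Otherwise let $W'=W$. Write $\RR^n=Z\oplus E_1\oplus\dots\oplus E_s$, where $Z$ is the fixed space of $W'$ and the $E_i$ belong to its irreducible factors $W_i$. Put $c=\dim Z$ and $m_i=\dim E_i$.

Describe $\Delta$ by finitely many affine inequalities $\ell\geq0$. It suffices to find $z\in Z$ with $n\ell(z)\geq\max_\Delta\ell$ for all of them. Suppose there is none. By Helly's theorem and Farkas' lemma there are affine functions $\ell_0,\dots,\ell_c$, nonnegative on $\Delta$, whose sum is a constant $\gamma$ on $Z$ with $n\gamma<\sum_j\max_\Delta\ell_j$. Since $Z$ contains the centroid of $\Delta$, we have $\gamma>0$, and we normalize $\gamma=1$. Thus
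\begin{equation}\label{eq-contra}
\sum_j\ell_j(v_j)>n\quad\text{for some }v_0,\dots,v_c\in\Delta .
\end{equation}
Write $\ell_j(x)=\bar\ell_j(x)+\sum_i\langle\eta_{ij},x\rangle$, where $\bar\ell_j$ is the $W'$-average of $\ell_j$ and $\eta_{ij}\in E_i$. Then $\sum_j\bar\ell_j=1$, and $0\leq\bar\ell_j\leq1$ on $\Delta$.

{\it Case 1: $W'$ is of type $B_2$, $G_2$ or $D_4$.} Here $s=1$ and $c\leq n-2$. The group $W'$ contains $-1$ on $E_1$, and two vectors in one of its chambers in $E_1$ make an angle of at most $60^\circ$. Put $\eta_j=\eta_{1j}$, let $\mu_k$ be the $E_1$-component of $v_k$, and let $a_{jk}=\max_{w\in W'}\langle\eta_j,w\mu_k\rangle$. Since $\ell_j\geq0$ on $W'v_k$, we have $a_{jk}\leq\bar\ell_j(v_k)\leq1$. Also $\frac12|\eta_j||\mu_k|\leq a_{jk}\leq|\eta_j||\mu_k|$, so
$$a_{jk}+a_{kj}\geq\sqrt{|\eta_j||\mu_k||\eta_k||\mu_j|}\geq\sqrt{a_{jj}a_{kk}}\geq a_{jj}a_{kk}.$$
Therefore
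$$\sum_k\ell_k(v_k)\leq\sum_k\Big(1-\sum_{j\neq k}a_{jk}+a_{kk}\Big)\leq c+1+\sum_ka_{kk}-\sum_{j<k}a_{jj}a_{kk}.$$
The last expression is affine in each $a_{kk}\in[0,1]$, and it is at most $c+2$ when every $a_{kk}$ is $0$ or $1$. Hence it is at most $c+2\leq n$, contrary to (\ref{eq-contra}).

{\it Case 2: $W'=W$ and $s\geq c+2$.} Put $b_{ij}=-\min_{w\in W_i}\langle\eta_{ij},wv_j\rangle\geq0$. Since $\ell_j\geq0$ on $Wv_j$, we have $\sum_ib_{ij}\leq1$. So the numbers $t_i=\sum_jb_{ij}$ satisfy $\sum_it_i\leq c+1\leq s-1$. Proposition \ref{prop-classical}(2), applied to the convex hull of a $W_i$-orbit in $E_i$, gives $\langle\eta_{ij},v_j\rangle\leq m_ib_{ij}$.

Let $I=\{i\mid t_i>1\}$. Let $\Delta'$ and $v_j'$ be the projections of $\Delta$ and $v_j$ to the space $Z\oplus\bigoplus_{i\in I}E_i$, of dimension $d=c+\sum_{i\in I}m_i$. This projection is an average over a subgroup of $W$, so $\Delta'\subset\Delta$. The centroid $z'$ of $\Delta'$ lies in $Z$, and Proposition \ref{prop-classical}(2) gives $\ell_j(v_j')\leq(d+1)\ell_j(z')$. Summing over $j$,
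$$\sum_j\ell_j(v_j)\leq d+1+\sum_{i\notin I}m_it_i=n+1-\sum_{i\notin I}m_i(1-t_i)\leq n+1-\sum_{i=1}^s(1-t_i)\leq n.$$
This again contradicts (\ref{eq-contra}).
\end{proof}

\begin{Th}\label{th-kappa}
Let $\kappa=\kappa(W)$.

1) If $\Delta\in\PP_W$, $k\geq\kappa$ and $\lambda\in(k+1)\Delta\cap C$, then $\lambda-\mu\in k\Delta$ for some dominant vertex $\mu$ of $\Delta$.

2) For $k=\kappa-1$ this fails for some $\Delta\in\PP_W$ and some $\lambda\in\Lambda$.
\end{Th}
\begin{proof}
1) By Lemma \ref{lem-dominant} it is enough to find any vertex $v$ with $\lambda-v\in k\Delta$. For $k\geq n$ this is Proposition \ref{prop-classical}(1). Let $k=\kappa=n-1$ and take $z$ from Lemma \ref{lem-asym}. The point $\lambda$ lies on a segment from $nz$ to a point $y\in nF$, where $F$ is a face of $\Delta$ of dimension at most $n-1$. For some vertex $v$ of $F$ we have $y-v\in k\Delta$. Since $nz-v\in k\Delta$ as well, $\lambda-v\in k\Delta$.

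2) Suppose $\kappa=n$. Let $W$ have $s$ factors and a fixed space of dimension $c\geq s-1$. Take affinely independent rational points $z_1,\dots,z_{c+1}$ in the fixed space, and let $\omega^{(i)}$ be the first fundamental weight of the $i$-th factor. The orbits of $z_i+\omega^{(i)}$ for $i\leq s$, together with the $z_i$ for $i>s$, are the vertices of an invariant $n$-simplex. Dilate it to a simplex $\Delta$ with vertices $v_0,\dots,v_n\in(n+1)\Lambda$. The point $\lambda=\frac n{n+1}\sum v_j\in n\Delta$ is integral and $W$-fixed. No $\lambda-v_j$ lies in $(n-1)\Delta$, since the coefficient of $v_j$ in it is negative.

Suppose $\kappa=n-1$. Take a rational $\eta$ in the interior of $C$, and linearly independent $v_1,\dots,v_n\in C\cap n\Lambda$ with the same value of $\langle\eta,\cdot\rangle$. Let $\Delta$ be the convex hull of their orbits. The face of $\Delta$ on which $\eta$ is maximal is $F=\conv(v_1,\dots,v_n)$. Put $\lambda=\frac{n-1}n\sum v_j$. If $\lambda-v_j$ were in $(n-2)\Delta$, it would be in $(n-2)F$. But the coefficient of $v_j$ in it is negative.
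\end{proof}

\section{Covering the dominant part of a polytope}\label{sec-chamber}
In positive characteristic the difference $\lambda-v$ will have to be dominant. For $\Delta\in\PP_W$ put $\Delta^+=\Delta\cap C$.

\begin{Def}
A pair $(u,h)$ with $u\in\Delta^+$ and $h\geq1$ is {\it good} if $hu-v\in(h-1)\Delta^+$ for some vertex $v$ of $\Delta$. The vertex need not be dominant.
\end{Def}

\begin{Lem}\label{lem-good}
Let $\Phi$ be a nonempty face of $\Delta^+$ and $J$ the set of simple roots orthogonal to $\Phi$. Then $(u,\#J+1)$ is good for some $u\in\Phi$.
\end{Lem}
\begin{proof}
Take $x$ in the relative interior of $\Phi$, and let $F$ be the face of $\Delta$ containing $x$ in its relative interior. Then $\Phi=F\cap C\cap J^\perp$. The subgroup $W_J$ generated by the reflections in $J$ fixes $x$, so it preserves $F$.

Let $\mu$ be a vertex of $F$ maximizing a linear function that is positive on the positive roots. We claim that $\mu$ is dominant. If $\langle\mu,\alpha^\vee\rangle<0$ for a simple root $\alpha$, then the half-open segment $[x,\mu)$ meets the wall of $\alpha$, at a point in the relative interior of $F$. Hence $s_\alpha F=F$, and the vertex $s_\alpha\mu$ contradicts the choice of $\mu$.

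The polytope $P=\conv(W_J\mu)\subset F$ has dimension at most $\#J$. A simple root $\beta\notin J$ is nonnegative on $P$, because $W_J\beta$ consists of positive roots. The centroid $u$ of $P$ is fixed by $W_J$, so $u\in\Phi$. Choose $v\in W_J\mu$ with $\langle v,\alpha^\vee\rangle\leq0$ for all $\alpha\in J$, and put $h=\#J+1$. By Proposition \ref{prop-classical}(2), $hu-v\in(h-1)P$, so the simple roots outside $J$ are nonnegative on $hu-v$. For $\alpha\in J$ we have $\langle hu-v,\alpha^\vee\rangle=-\langle v,\alpha^\vee\rangle\geq0$. Thus $hu-v\in(h-1)\Delta^+$.
\end{proof}

\begin{Th}\label{th-chamber}
Suppose that $k\geq n(n+3)/2$, or that $-1\in W$ and $k\geq\binom{n+1}2+1$. Then for every $\Delta\in\PP_W$ and $\lambda\in(k+1)\Delta^+$ there is a vertex $v$ of $\Delta$ with $\lambda-v\in k\Delta^+$.
\end{Th}
\begin{proof}
Choose a good pair $(u_\Phi,h_\Phi)$ in each face $\Phi$ of $\Delta^+$ by Lemma \ref{lem-good}. The simple roots are linearly independent, so $h_\Phi\leq n-\dim\Phi+1$. A point of $\Phi$ other than $u_\Phi$ lies on a segment joining $u_\Phi$ to a face of $\Phi$ that does not contain $u_\Phi$. Repeating this, we get a chain $\Delta^+=\Phi_0\supsetneq\Phi_1\supsetneq\cdots$ and an expression
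$$\lambda=\sum_it_iu_{\Phi_i},\qquad t_i\geq0,\quad\sum_it_i=k+1.$$
The $\Phi_i$ have distinct dimensions, so $\sum_ih_{\Phi_i}\leq\binom{n+2}2=n(n+3)/2+1$. If $k\geq n(n+3)/2$, it follows that $t_i\geq h_{\Phi_i}$ for some $i$. For the vertex $v$ attached to this pair,
$$\lambda-v=(h_{\Phi_i}u_{\Phi_i}-v)+(t_i-h_{\Phi_i})u_{\Phi_i}+\sum_{j\neq i}t_ju_{\Phi_j}\in k\Delta^+ .$$

If $-1\in W$, then $(0,2)$ is good, and we use this pair for $\Phi_0$. The other faces of the chain do not contain $0$, and hence neither do their affine spans. For them $h_\Phi\leq n-\dim\Phi$. So $\sum_ih_{\Phi_i}\leq2+\binom{n+1}2$, and we conclude as before.
\end{proof}

\section{Extreme components of tensor products}\label{sec-tensor}
From now on representations are rational, finite dimensional and nonzero, and the ground field is algebraically closed of characteristic $p\geq0$. The {\it spectrum} $\Spec(\pi)$ is the set of composition factors of $\pi$. The spectrum of a tensor product depends only on the spectra of its factors.

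In this section $G$ is connected and reductive, with maximal torus $T$ and weight lattice $\Lambda$. Let $U$ be the unipotent subgroup of the positive roots and $B^-$ the opposite Borel subgroup. For a dominant weight $\nu$, let $V_\nu$ be the simple module with highest weight $\nu$, and put $\nabla_\nu=\Ind_{B^-}^G\nu$. The weights of both modules lie in $\conv(W\nu)$. The character of $\nabla_\nu$ is given by Weyl's formula, and $\nabla_\nu=V_\nu$ if $p=0$. Our reference is \cite{Jantzen}. We identify a simple module with its highest weight.

The next lemma is of a standard kind. For $p=0$ it goes back to \cite{PRV}, and it can also be read off from \cite[Section 23.3]{Lusztig}. The proof below imitates the construction of the highest weight vector of $\nabla_\nu$ in \cite[II.2.6]{Jantzen}.

\begin{Lem}\label{lem-PRV}
Let $\lambda,\mu,\nu$ be dominant weights with $\lambda-\nu\in W\mu$. Then $V_\lambda$ is a composition factor of $V_\mu\otimes\nabla_\nu$.
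\end{Lem}
\begin{proof}
Let $M$ be the $B^-$-module $V_\mu\otimes\nu$. By the tensor identity, $V_\mu\otimes\nabla_\nu$ is the space of regular maps $f:G\to M$ with $f(gb)=b^{-1}f(g)$ for $b\in B^-$. Put $\gamma=\lambda-\nu$ and choose $0\neq y\in M$ of weight $\lambda$. On the big cell define $f(ub)=b^{-1}y$ for $u\in U$, $b\in B^-$. This map is $U$-invariant of weight $\lambda$. If it extends to $G$, it generates a submodule with quotient $V_\lambda$.

It is enough to extend $f$ across the cell $U\dot s_\alpha B^-$ for each simple root $\alpha$, since the remaining cells have codimension at least $2$. Let $U'\subset U$ be the product of the root subgroups for the positive roots other than $\alpha$. The map $(u',t,b)\mapsto u'\dot s_\alpha x_\alpha(t)b$ is an open chart of $G$, in which this cell is $\{t=0\}$. A computation in $\SL_2$ gives, for $t\neq0$,
$$\dot s_\alpha x_\alpha(t)=x_\alpha(-t^{-1})\,b_t,\qquad b_t^{-1}=x_{-\alpha}(-t^{-1})\,\alpha^\vee(-t).$$
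Hence
$$f(u'\dot s_\alpha x_\alpha(t)b)=(-t)^{\langle\lambda,\alpha^\vee\rangle}\,b^{-1}x_{-\alpha}(-t^{-1})\,y.$$
Suppose that $t^{-m}$ with $m>0$ occurs in $x_{-\alpha}(-t^{-1})y$. Then $\gamma-m\alpha$ is a weight of $V_\mu$, so $|\gamma-m\alpha|\leq|\gamma|$. This means $m\leq\langle\gamma,\alpha^\vee\rangle\leq\langle\lambda,\alpha^\vee\rangle$. So $f$ is regular at $t=0$.
\end{proof}

In characteristic $0$ the lemma determines the spectrum of $\pi\otimes\sigma_Q$ completely.

\begin{Prop}\label{prop-rule}
Let $p=0$ and $Q\in\PP_W$. A dominant weight $\lambda$ belongs to $\Spec(\pi\otimes\sigma_Q)$ if and only if $\lambda-\mu\in Q$ for some $\mu\in\Spec(\pi)$.
\end{Prop}
\begin{proof}
If $V_\lambda\subset V_\mu\otimes V_\nu$, then $\lambda-\mu$ is a weight of $V_\nu$. This gives one implication. Conversely, let $\nu\in Q$ be the dominant weight conjugate to $\lambda-\mu$. By Lemma \ref{lem-PRV}, $V_\lambda$ occurs in $V_\nu\otimes\nabla_\mu=V_\nu\otimes V_\mu$.
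\end{proof}

\section{Semigroup of representations of a linear algebraic group}\label{sec-main}
Let $G$ be any linear algebraic group and $G^\circ$ its identity component. Let $T$ be a maximal torus, $n=\dim T$ and $W=N_G(T)/Z_G(T)$. The {\it weight polytope} $\Delta(\pi)$ is the convex hull of the $T$-weights of $\pi$. It belongs to the semigroup $\PP_W$ of $W$-invariant integral polytopes. Denote by $\Rep_{\Spec}(G)$ the semigroup of spectral equivalence classes under tensor product.

\begin{Th}[Main theorem]\label{th-main}
Let $\pi$ be a representation of $G$ and $\Delta=\Delta(\pi)$. Suppose that $k\geq n$ if $p=0$, and that $k\geq n(n+3)/2$ if $p>0$. Then
$$\pi\otimes\sigma_{k\Delta}\approx\sigma_{(k+1)\Delta}.$$
The map $\pi\mapsto\Delta(\pi)$ induces an isomorphism $\Gr(\Rep_{\Spec}(G))\cong\PP_W$.
\end{Th}
\begin{proof}
All weights of $\pi\otimes\sigma_{k\Delta}$ lie in $(k+1)\Delta$. We must show that every simple module with weights in $(k+1)\Delta$ occurs.

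Let $G$ be connected and reductive; the case $n=0$ is trivial. Let $\lambda\in(k+1)\Delta$ be a dominant weight. Every vertex of $\Delta$ is conjugate to an element of $\Spec(\pi)$. So for $p=0$ the claim follows from Theorem \ref{th-kappa}(1) and Proposition \ref{prop-rule}. For $p>0$, Theorem \ref{th-chamber} gives $\mu\in\Spec(\pi)$ and $v\in W\mu$ such that $\nu=\lambda-v$ is dominant and lies in $k\Delta$. By Lemma \ref{lem-PRV}, $V_\lambda$ occurs in $V_\mu\otimes\nabla_\nu$. All composition factors of $\nabla_\nu$ occur in $\sigma_{k\Delta}$, so $V_\lambda$ occurs in $\pi\otimes\sigma_{k\Delta}$.

If $G$ is connected, its unipotent radical acts trivially on simple modules. We replace $\pi$ by the sum of its composition factors and pass to the reductive quotient.

In general, write $\Ind$ for induction from $G^\circ$ to $G$. It is exact and preserves finite dimension. For $Q\in\PP_W$ let $\sigma_Q^\circ$ be the corresponding module of $G^\circ$. Since $G=N_G(T)G^\circ$, the module $\Ind\sigma^\circ_Q$ has weight polytope $Q$. By Frobenius reciprocity it contains every simple $G$-module with weights in $Q$. Thus $\Ind\sigma_Q^\circ\approx\sigma_Q$, and
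$$\pi\otimes\sigma_{k\Delta}\approx\pi\otimes\Ind\sigma^\circ_{k\Delta}=\Ind(\pi\otimes\sigma^\circ_{k\Delta})\approx\Ind\sigma^\circ_{(k+1)\Delta}\approx\sigma_{(k+1)\Delta}.$$

Finally, $\pi\mapsto\Delta(\pi)$ is a homomorphism to a semigroup with cancellation, and it is onto because $\Delta(\sigma_Q)=Q$. Two representations with the same polytope $\Delta$ have the catalyst $\sigma_{k\Delta}$.
\end{proof}

Next we show that the bounds cannot be lowered, even if other catalysts are allowed. Let $G=\SL_{n+1}$ or $\Sp_{2n}$, with standard module $V=V_{\omega_1}$, and put $a=n$ or $a=1$ respectively. Let $q=1$ if $p=0$. Otherwise let $q$ be a power of $p$ greater than $\binom{n+1}2$. We write $M^{[q]}$ for the corresponding Frobenius twist of $M$. The representations
$$\pi_1=V^{[q]},\qquad\pi_2=V^{[q]}\oplus V\oplus\mathbf 1$$
have the same weight polytope $\Delta=q\Delta(V)$.

\begin{Prop}\label{prop-lower}
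Suppose that $\pi_1\otimes\sigma\approx\pi_2\otimes\sigma$ and $\Delta(\sigma)\subset k\Delta$, where $k\geq0$ is an integer. Then $k\geq a$ if $p=0$, and $k\geq\binom{n+1}2+a$ if $p>0$.
\end{Prop}
\begin{proof}
By induction, $\pi_1^{\otimes m}\otimes\sigma\approx\pi_2^{\otimes m}\otimes\sigma$ for all $m$. The matrix entries of $V$ generate the coordinate ring of $G$, so any given simple module occurs in $\pi_2^{\otimes m}$ for all large $m$. Let $\rho$ be the half sum of the positive roots and $S=V_{(q-1)\rho}$. For large $m$ all composition factors of $S\otimes\sigma^*$ occur in $\pi_2^{\otimes m}$. Hence $S$ occurs in $\pi_2^{\otimes m}\otimes\sigma$, and so in $\pi_1^{\otimes m}\otimes V_\nu$ for some $\nu\in\Spec(\sigma)$. We take $m\equiv1$ modulo the index of the root lattice.

Write $\nu=\nu_0+q\nu_1$ with $\nu_1$ dominant and $0\leq\langle\nu_0,\alpha^\vee\rangle<q$ for all simple $\alpha$. By Steinberg's tensor product theorem \cite[II.3.17]{Jantzen},
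$$\pi_1^{\otimes m}\otimes V_\nu=V_{\nu_0}\otimes(V^{\otimes m}\otimes V_{\nu_1})^{[q]},$$
and the composition factors of this module are the $V_{\nu_0+q\tau}$ with $\tau\in\Spec(V^{\otimes m}\otimes V_{\nu_1})$. (For $q=1$ this is trivial.) Therefore $\nu_0=(q-1)\rho$, and $\tau=0$ occurs. It follows that $\nu_1$ is congruent, modulo the root lattice, to the highest weight $\omega^*$ of $V^*$. Since $\omega^*$ is minuscule, $\nu_1\geq\omega^*$ in the dominance order. Hence
$$(q-1)\rho+q\omega^*\in\conv(W\nu)\subset kq\Delta(V).$$
For both groups, a dominant weight $\sum c_i\omega_i$ lies in $t\Delta(V)$ exactly when $\sum ic_i\leq t$. So $kq\geq(q-1)\binom{n+1}2+qa$. The claim follows from the choice of $q$.
\end{proof}

\begin{Def}
The {\it exponent} $e(G)$ is the least integer $e\geq0$ such that (\ref{eq-main}) holds for all $\pi$ and all $k\geq e$.
\end{Def}

\begin{Th}\label{th-exact}
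Let $G$ be connected and reductive of rank $n\geq1$.

1) Let $p=0$. If all simple factors of $G$ are of type $A$ and their number is at most $1+\dim Z(G)$, then $e(G)=n$. Otherwise $e(G)=n-1$.

2) For every $p>0$ we have $e(\SL_{n+1})=n(n+3)/2$ and $e(\Sp_{2n})=\binom{n+1}2+1$.
\end{Th}
\begin{proof}
1) The claim is that $e(G)=\kappa(W)$. Theorem \ref{th-kappa}(1) and Proposition \ref{prop-rule} give $e(G)\leq\kappa(W)$. For the reverse inequality take $\Delta$ from Theorem \ref{th-kappa}(2), and apply Proposition \ref{prop-rule} to the sum of the $V_\mu$ over the dominant vertices $\mu$ of $\Delta$.

2) The upper bounds follow from the two cases of Theorem \ref{th-chamber}, as in the proof of Theorem \ref{th-main}. The lower bounds follow from Proposition \ref{prop-lower} with $\sigma=\sigma_{k\Delta}$.
\end{proof}

\section{Representations with multiplicities}\label{sec-mult}
Let $G$ again be any linear algebraic group. We regard the character $\ch\pi$ of the restriction of $\pi$ to $T$ as a Laurent polynomial in $n$ variables.

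\begin{Def}
A nonzero real Laurent polynomial $f=\sum f_\gamma x^\gamma$ is {\it positive on faces} if $\sum_{\gamma\in F}f_\gamma x^\gamma>0$ on $\RR^n_{>0}$ for every nonempty face $F$ of its Newton polytope, the polytope itself included.
\end{Def}

\begin{Th}[Handelman \cite{Handelman}, see also \cite{DT}]\label{th-Handelman}
A nonzero real Laurent polynomial $f$ is positive on faces if and only if there is a Laurent polynomial $g\neq0$ such that $g$ and $fg$ have nonnegative coefficients.
\end{Th}

If $f$ has integer coefficients, the admissible $g$ supported in a given finite set are the nonzero points of a rational polyhedral cone. So $g$ can be taken with integer coefficients.

\begin{Th}\label{th-mult}
For representations $\pi_1,\pi_2$ of $G$ the following are equivalent.

1) There is a representation $\sigma$ such that every simple module has at most the same multiplicity in $\pi_1\otimes\sigma$ as in $\pi_2\otimes\sigma$.

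2) The polynomial $f=\ch\pi_2-\ch\pi_1$ is zero or positive on faces.
\end{Th}
\begin{proof}
Under 1) the product $f\ch\sigma$ has nonnegative coefficients, and Theorem \ref{th-Handelman} gives 2).

Assume 2). Choose $g=\sum g_\nu x^\nu\neq0$ with nonnegative integer coefficients such that $fg=\sum h_\lambda x^\lambda$ has $h_\lambda\geq0$. Dominant weights and the modules $\nabla_\nu$ will refer to the reductive quotient of $G^\circ$. After multiplying $g$ by a monomial, we may assume that $\nu$ and $\nu+\gamma$ are dominant whenever $g_\nu\neq0$ and $\gamma$ is a weight of $\pi_1\oplus\pi_2$. Put $\sigma^\circ=\bigoplus\nabla_\nu^{\oplus g_\nu}$. Brauer's formula \cite[II.5.8]{Jantzen} reads $f\ch\nabla_\nu=\sum_\gamma f_\gamma\ch\nabla_{\nu+\gamma}$. Therefore
$$\ch(\pi_2\otimes\sigma^\circ)-\ch(\pi_1\otimes\sigma^\circ)=\sum_\lambda h_\lambda\ch\nabla_\lambda .$$
The characters of the simple $G^\circ$-modules are linearly independent, so 1) holds for $G^\circ$. By exactness of induction and the tensor identity, it holds for $G$ with $\sigma=\Ind_{G^\circ}^G\sigma^\circ$.
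\end{proof}

For $\SU(n)$ the next statement contains \cite[Theorem 1.1]{Fritz}. The passage from its first part to its second follows the pattern of Fritz's argument.

\begin{Cor}\label{cor-Fritz}
Let $\pi_1,\pi_2$ be complex representations of a compact Lie group. Suppose that $\ch\pi_1<\ch\pi_2$ on $\RR^n_{>0}$ and that $\Delta(\pi_1)$ lies in the interior of $\Delta(\pi_2)$.

1) $\pi_1\otimes\sigma$ embeds in $\pi_2\otimes\sigma$ for some $\sigma\neq0$.

2) Suppose also that $\pi_2$ contains the trivial representation, and that every representation embeds in a tensor power of $\pi_2$. Then $\pi_1^{\otimes M}$ embeds in $\pi_2^{\otimes M}$ for all large $M$.
\end{Cor}
\begin{proof}
1) The Newton polytope of $\ch\pi_2-\ch\pi_1$ is $\Delta(\pi_2)$, and the coefficients on its proper faces are those of $\ch\pi_2$. Apply Theorem \ref{th-mult} to the complexification of the group.

2) The function $L_i(y)=\log\ch\pi_i(e^y)$ differs by a bounded amount from the support function of $\Delta(\pi_i)$. Hence $L_2-L_1\geq\delta(1+|y|)$ and $L_1\leq\delta^{-1}(1+|y|)$ for some $\delta>0$. So for large $N$ the pair $\pi_1^{\otimes(N+1)},\pi_2^{\otimes N}$ satisfies the hypotheses of 1). For the resulting $\sigma$ and every $m$, the product $\pi_1^{\otimes(N+1)m}\otimes\sigma$ embeds in $\pi_2^{\otimes Nm}\otimes\sigma$. Choose $b$ such that $\pi_1^{\otimes j}\otimes\sigma\otimes\sigma^*\subset\pi_2^{\otimes b}$ for $0\leq j\leq N$. For $M=(N+1)m+j$ with $m\geq b$ we get
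$$\pi_1^{\otimes M}\subset\pi_1^{\otimes M}\otimes\sigma\otimes\sigma^*\subset\pi_2^{\otimes(Nm+b)}\subset\pi_2^{\otimes M}.\qedhere$$
\end{proof}

\section{Invariant subspaces on symmetric spaces}\label{sec-sym}
Let $G$ be a complex connected reductive group with an involution $\theta$. Let $H$ be an open subgroup of $G^\theta$ and $X=G/H$. Let $A$ be a maximal torus among those on which $\theta$ acts by inversion, and assume $r=\dim A\geq1$. Denote by $\Lambda_X\subset\RR^r$ the character lattice of $A/(A\cap H)$, by $W_X$ the little Weyl group, and by $\Lambda_X^+$ the set of dominant points of $\Lambda_X$. For a restricted root $\alpha$ let $m_\alpha$ be its multiplicity, and put $\alpha_0=\alpha/\langle\alpha,\alpha\rangle$. In this section $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$.

We recall the following facts (see \cite[Chapters II, IV, V]{Helgason} and \cite{Vust}).
\begin{enumerate}
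\item[(a)] $\CC[X]=\bigoplus_{\lambda\in\Lambda_X^+}E_\lambda$, where $E_\lambda$ is the irreducible module of functions $g\mapsto l(gv)$ with $l\in V_\lambda^*$ and $v\in V_\lambda^H$. It contains a unique $H$-invariant function $\phi_\lambda$ equal to $1$ at the base point $o$. All the numbers $\langle\lambda,\alpha_0\rangle$ are integers.
\item[(b)] The Riemannian symmetric space of nonpositive curvature associated with $X$ carries the spherical functions $\varphi_\xi$, $\xi\in\CC^r$. We have $\varphi_\xi(o)=1$, $\varphi_{w\xi}=\varphi_\xi$ for $w\in W_X$, and $\varphi_{\lambda+\rho}=\phi_\lambda$. The Taylor coefficients of $\varphi_\xi$ at $o$ are polynomials in $\xi$. The Harish-Chandra isomorphism assigns to each $W_X$-invariant polynomial $P$ a differential operator $D_P$ with $D_P\varphi_\xi=P(\xi)\varphi_\xi$.
\item[(c)] The highest term of $\phi_\lambda$ on $A$ is $\cf(\lambda+\rho)e^\lambda$. Up to a nonzero constant, $\cf(\xi)$ is the product of the $\cf_\alpha(\langle\xi,\alpha_0\rangle)$ over the positive indivisible roots, where
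$$\cf_\alpha(t)=\frac{2^{-t}\,\Gamma(t)}{\Gamma\big(\frac12(t+\frac12m_\alpha+1)\big)\,\Gamma\big(\frac12(t+\frac12m_\alpha+m_{2\alpha})\big)}.$$
\end{enumerate}

If $E_\lambda\subset E_\mu E_\nu$, then $V_\lambda\subset V_\mu\otimes V_\nu$, and hence
\begin{equation}\label{eq-nec}
\lambda-\mu\in\conv(W_X\nu).
\end{equation}
The following converse, for the vertices of this polytope, replaces Lemma \ref{lem-PRV}. Formula (\ref{eq-Vretare}) in its proof is due to Vretare \cite{Vretare1, Vretare2}. We rederive it because we need it at special values of the parameter.

\begin{Prop}\label{prop-symPRV}
If $\lambda,\mu,\nu\in\Lambda_X^+$ and $\lambda-\mu\in W_X\nu$, then $E_\lambda\subset E_\mu E_\nu$.
\end{Prop}
\begin{proof}
Put $\Omega=\Lambda_X\cap\conv(W_X\nu)$. By (\ref{eq-nec}), for each $\tau\in\Lambda_X^+$ we can write $\phi_\nu\phi_\tau=\sum_{\gamma\in\Omega}d_\gamma(\tau)\phi_{\tau+\gamma}$, where $d_\gamma(\tau)=0$ if $\tau+\gamma$ is not dominant. Let $\chi=\lambda-\mu=w\nu$. It suffices to show that $d_\chi(\mu)\neq0$.

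{\it Step 1: generic parameters.} For an invariant polynomial $P$ put $R_P(\xi)=D_P(\phi_\nu\varphi_\xi)(o)$. By (b) this is an invariant polynomial in $\xi$, and
\begin{equation}\label{eq-R1}
R_P(\tau+\rho)=\sum_\gamma d_\gamma(\tau)P(\tau+\rho+\gamma).
\end{equation}
For generic $\xi$ the points $\xi+\gamma$, $\gamma\in\Omega$, are pairwise non-conjugate. So there are $\#\Omega$ invariant polynomials $P_i$ such that $\delta(\xi)=\det(P_i(\xi+\gamma))$ is not identically zero. Define rational functions $b_\gamma$ by requiring
\begin{equation}\label{eq-R2}
R_P(\xi)=\sum_\gamma b_\gamma(\xi)P(\xi+\gamma)
\end{equation}
for $P=P_i$. By (\ref{eq-R1}), $b_\gamma(\tau+\rho)=d_\gamma(\tau)$ whenever $\delta(\tau+\rho)\neq0$. These points are Zariski dense, so (\ref{eq-R2}) holds for all $P$. As (\ref{eq-R2}) determines the $b_\gamma$, we get $b_{w\gamma}(w\xi)=b_\gamma(\xi)$.

Comparing highest terms gives $d_\nu(\tau)=\cf(\nu+\rho)\cf(\tau+\rho)/\cf(\tau+\nu+\rho)$. The quotient $\cf(\xi)/\cf(\xi+\nu)$ is a rational function, as Step 3 shows. Hence
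\begin{equation}\label{eq-Vretare}
b_\chi(\xi)=\cf(\nu+\rho)\,\frac{\cf(w^{-1}\xi)}{\cf(w^{-1}\xi+\nu)} .
\end{equation}

{\it Step 2: specialization to $\xi_0=\mu+\rho$.} The points $\xi_0$ and $\xi_0+\chi=\lambda+\rho$ are strictly dominant. So for $1\neq u\in W_X$ we have $|u(\lambda+\rho)-\xi_0|>|\lambda-\mu|=|\nu|$. Since $|\gamma|\leq|\nu|$ on $\Omega$, no point $\xi_0+\gamma$ with $\gamma\neq\chi$ is conjugate to $\xi_0+\chi$. Choose an invariant polynomial $S$ with $S(\xi_0+\gamma)\neq S(\xi_0+\chi)$ for all such $\gamma$, and put $P_\xi=\prod_{\gamma\neq\chi}(S-S(\xi+\gamma))$. By (\ref{eq-R2}),
$$R_{P_\xi}(\xi)=b_\chi(\xi)P_\xi(\xi+\chi).$$
The left side is a polynomial in $\xi$. By (\ref{eq-R1}) its value at $\xi_0$ is $d_\chi(\mu)P_{\xi_0}(\xi_0+\chi)$, and $P_{\xi_0}(\xi_0+\chi)\neq0$. So $b_\chi$ is regular at $\xi_0$, and $b_\chi(\xi_0)=d_\chi(\mu)$.

{\it Step 3: nonvanishing.} Let $\alpha$ be a positive indivisible root and $N=\langle\nu,\alpha_0\rangle$. By (a), $N$ is a nonnegative integer, and it is even if $m_{2\alpha}\neq0$. The quotient $\cf_\alpha(t)/\cf_\alpha(t+N)$ equals
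$$\prod_{j=0}^{N-1}\frac{t+\frac12m_\alpha+j}{t+j}\quad\text{or}\quad\frac{\prod_{j=0}^{N/2-1}(t+\frac12m_\alpha+1+2j)(t+\frac12m_\alpha+m_{2\alpha}+2j)}{\prod_{j=0}^{N-1}(t+j)},$$
according as $m_{2\alpha}=0$ or not. (The first case uses the duplication formula.) Put $h_\alpha=\frac12m_\alpha+m_{2\alpha}$. Every linear factor above has the form $t+s$ with $0\leq s<N+h_\alpha$.

Every positive indivisible root $\beta$ satisfies $\langle\rho,\beta_0\rangle\geq h_\beta$. Indeed, equality holds for simple roots, and any other $\beta$ can be lowered to a simple root by simple reflections.

In (\ref{eq-Vretare}) at $\xi_0$, the factor of $\alpha$ is evaluated at $t=\langle\mu+\rho,\beta_0\rangle$, where $\beta=w\alpha$. Note that $t+N=\langle\lambda+\rho,\beta_0\rangle$. If $\beta>0$, then $t>0$ and all the $t+s$ are positive. If $\beta<0$, then $t+N\leq-h_\alpha$ and all the $t+s$ are negative. Thus $d_\chi(\mu)=b_\chi(\xi_0)\neq0$.
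\end{proof}

\begin{Def}
Let $K_G[X]$ be the semigroup of nonzero finite dimensional $G$-invariant subspaces of $\CC[X]$ under multiplication. For $L\in K_G[X]$ put $\Spec(L)=\{\lambda\mid E_\lambda\subset L\}$ and $\Delta(L)=\conv(W_X\Spec(L))$. For $Q\in\PP_{W_X}$ let $L_Q$ be the sum of the $E_\lambda$ with $\lambda\in Q\cap\Lambda_X^+$.
\end{Def}

\begin{Th}\label{th-sym}
Let $L\in K_G[X]$ and $\Delta=\Delta(L)$.

1) $E_\lambda\subset L\,L_Q$ if and only if $\lambda-\mu\in Q$ for some $\mu\in\Spec(L)$.

2) $L\,L_{k\Delta}=L_{(k+1)\Delta}$ for all $k\geq\kappa(W_X)$, and in particular for all $k\geq r$. For $k=\kappa(W_X)-1$ this fails for some $L$.

3) The map $L\mapsto\Delta(L)$ induces an isomorphism $\Gr(K_G[X])\cong\PP_{W_X}$.
\end{Th}
\begin{proof}
Part 1) follows from (\ref{eq-nec}) and Proposition \ref{prop-symPRV}. Part 2) follows from 1) and Theorem \ref{th-kappa}; for the failure, take the subspace whose spectrum is the set of dominant vertices.

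For 3), the inclusion $\Delta(LL')\subset\Delta(L)+\Delta(L')$ follows from (\ref{eq-nec}). Since $E_{\mu+\nu}\subset E_\mu E_\nu$, the two sides have the same support function in every dominant direction, so they are equal. Thus $L\mapsto\Delta(L)$ is a homomorphism, and it is onto because $\Delta(L_Q)=Q$. By 2), subspaces with the same polytope are analogous.
\end{proof}

\begin{Rem}
\noindent 1) If $X$ is a connected reductive group acted on from both sides, $K_G[X]$ consists of the spaces of matrix elements. Theorem \ref{th-sym}(3) is then the description of this semigroup in \cite{KK}.

\noindent 2) Two questions are not settled here. In positive characteristic we have determined $e(G)$ for $\SL_{n+1}$ and $\Sp_{2n}$, but not for every reductive group. We also do not know whether the bound by the rank in Theorem \ref{th-sym}(2) extends to invariant linear systems on all spherical varieties.
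\end{Rem}

\begin{thebibliography}{99}
\bibitem{AFS} S. Artstein-Avidan, T. Falah, B. A. Slomka, {\it Vertex generated polytopes}, arXiv:2407.20604.
\bibitem{BG} P. Bravi, J. Gandini, {\it On the multiplication of spherical functions of reductive spherical pairs of type A}, arXiv:2106.04893.
\bibitem{CM} R. Chiriv\`i, A. Maffei, {\it Projective normality of complete symmetric varieties}, Duke Math. J. 122 (2004).
\bibitem{DT} V. De Angelis, S. Tuncel, {\it Handelman's theorem on polynomials with positive multiples}, in: Codes, Systems, and Graphical Models, IMA Vol. Math. Appl. 123, Springer, 2001.
\bibitem{Fritz} T. Fritz, {\it Asymptotic and catalytic containment of representations of $\SU(n)$}, Algebr. Comb. 7 (2024), 327--336.
\bibitem{Handelman} D. Handelman, {\it Positive polynomials and product type actions of compact groups}, Mem. Amer. Math. Soc. 54 (1985), no. 320.
\bibitem{Handelman2} D. Handelman, {\it Iterated multiplication of characters of compact connected Lie groups}, J. Algebra 173 (1995).
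\bibitem{Helgason} S. Helgason, {\it Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem{Jantzen} J. C. Jantzen, {\it Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{KK} K. Kaveh, A. G. Khovanskii, {\it Moment polytopes, semigroup of representations and Kazarnovskii's theorem}, arXiv:1003.0245.
\bibitem{KK2} K. Kaveh, A. G. Khovanskii, {\it Newton polytopes for horospherical spaces}, arXiv:1007.4270.
\bibitem{Kh} A. G. Khovanskii, {\it Sums of finite sets, orbits of commutative semigroups and Hilbert functions}, Funct. Anal. Appl. 29 (1995).
\bibitem{Kumar} S. Kumar, {\it Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture}, Invent. Math. 93 (1988).
\bibitem{Lusztig} G. Lusztig, {\it Introduction to Quantum Groups}, Birkh\"auser, 1993.
\bibitem{Mathieu} O. Mathieu, {\it Construction d'un groupe de Kac--Moody et applications}, Compositio Math. 69 (1989).
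\bibitem{PRV} K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan, {\it Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967).
\bibitem{Ruzzi} A. Ruzzi, {\it Normal projectivity of complete symmetric varieties}, arXiv:math/0605435.
\bibitem{Schneider} R. Schneider, {\it A measure of convexity for compact sets}, Pacific J. Math. 58 (1975).
\bibitem{SchneiderBook} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.
\bibitem{Vretare1} L. Vretare, {\it Elementary spherical functions on symmetric spaces}, Math. Scand. 39 (1976), 343--358.
\bibitem{Vretare2} L. Vretare, {\it On a recurrence formula for elementary spherical functions on symmetric spaces and its applications to multipliers for the spherical Fourier transform}, Math. Scand. 41 (1977), 99--112.
\bibitem{Vust} Th. Vust, {\it Op\'eration de groupes r\'eductifs dans un type de c\^ones presque homog\`enes}, Bull. Soc. Math. France 102 (1974).
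\end{thebibliography}

\end{document}
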